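\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title{\large{{\bf On the Riesz energy of $d+2$ points on a sphere}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} The equilibrium of $d+2$ repelling points on the unit sphere of $\R^d$ is expressed by a symmetric matrix. At a minimum of the Riesz $s$-energy this matrix has two nonzero eigenvalues, of opposite signs. We use this fact to find all the minimizers, for all $s>2$, in all sufficiently large dimensions. There is exactly one phase transition, at an exponent equivalent to $2d\log d$. Below it the minimizer is a bipyramid over a regular simplex. Above it the minimizer is the join of a square and a regular simplex. In particular, we solve Thomson's problem for the Newtonian potential of $\R^d$, with $d+2$ points and $d$ large. In each dimension $d\geq 4$ we also settle the case $s=2$ and the case of large $s$.

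\bigskip

\section{Introduction}

{\bf The energy and its matrix.} Consider $n=d+2$ distinct unit vectors $\q_1,\dots,\q_n$ of $\R^d$ and an exponent $s>0$. Up to a constant factor, the Riesz energy $\sum_{i<j}\|\q_i-\q_j\|^{-s}$ is
$$E=\sum_{i<j}\rho_{ij}^{-a},\quad\hbox{where}\quad a=\frac s2,\quad \rho_{ij}=1-t_{ij},\quad t_{ij}=\q_i\cdot\q_j.$$
By a {\it minimizer} we mean a configuration where $E$ has its global minimum. We identify configurations which differ by an isometry or by the numbering. We set $S_{ij}=\rho_{ij}^{-a-1}$ for $i\neq j$. At a minimizer there are multipliers $S_{ii}$ such that
\begin{equation}\label{eq}
\sum_{j=1}^n S_{ij}\q_j=0,\qquad i=1,\dots,n.
\end{equation}
We call $z\in\R^n$ a {\it dependency} if $\sum z_j\q_j=0$. In words, (\ref{eq}) says that the rows of the symmetric matrix $S$ are dependencies.

\bigskip

{\bf Simplices.} A regular simplex with $k$ vertices, centered at the origin, has the energy
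$$T_k=\binom k2\Bigl(1-\frac1k\Bigr)^a.$$
Any $k$ unit vectors with sum $\m$, in any dimension, satisfy $2\sum_{i<j}\rho_{ij}=k^2-\|\m\|^2$. The function $\rho^{-a}$ is above its tangent at $k/(k-1)$. Their energy is consequently at least
\begin{equation}\label{simp}
T_k+\frac a2\Bigl(1-\frac1k\Bigr)^{a+1}\|\m\|^2,
\end{equation}
with equality only for the centered regular simplex. So $d+2$ is the first number of points for which the problem is not obvious.

\bigskip

{\bf Bipyramids and pyramids.} The {\it bipyramid} is formed by two poles and a centered regular simplex with $d$ vertices in the equatorial hyperplane. Its energy is
$$E_B=2^{-a}+2d+T_d.$$
Now set $c=d-2$ and write $\R^d=\R^2\times\R^{c-1}\times\R$. For $h,\eta\in[0,1)$, inscribe in the sphere a square in $\R^2\times\{0\}\times\{h\}$ and a regular simplex with $c$ vertices in $\{0\}\times\R^{c-1}\times\{-\eta\}$. We call this configuration a {\it pyramid}. Its energy is
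$$E_P(h,\eta)=2(2-2h^2)^{-a}+4(1-h^2)^{-a}+4c(1+h\eta)^{-a}+T_c(1-\eta^2)^{-a}.$$
For $d\geq4$ this is a strictly convex function of $(h^2,\eta^2)$, which tends to infinity when $h$ or $\eta$ tends to 1. Its unique minimum defines the {\it best pyramid}.

\bigskip

{\bf Results.} The case $d=3$ is the five point problem. In 1977 Melnyk, Knop and Smith \cite{MKS} observed numerically that the bipyramid gives way to a square pyramid near $s=15.048$. Dragnev, Legg and Townsend \cite{DLT} solved the logarithmic case, which stands for $s=0$. With the help of a computer, Schwartz solved the cases $s=1,2$ in \cite{Sch1}, and then established the transition in \cite{Sch2}. Bondarenko, Hardin and Saff \cite{BHS} studied the limit $s\to\infty$.

Less is known when $d\geq4$. Kuperberg \cite{Kup} described the best packings, which correspond to $s=\infty$ and are not unique. Numerical experiments on the Newtonian exponent $s=d-2$ are reported in \cite{Bal}. The closest result to ours is due to Dragnev and Musin \cite{DM}. They proved that for every $d$ the logarithmic energy is minimized by two orthogonal regular simplices, with sizes as equal as possible. In their section 6.2 they pose the problem for the Riesz energy, and note that it is open even for $d=4$ and $s=2$. Our main result is the following.

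\begin{thm}\label{mthm}
There is an integer $d_0$ such that for each $d\geq d_0$ there is an exponent
$$s_*(d)=2d\bigl(\log d-\log\log d+O(1)\bigr)$$
with the following property. For $2<s<s_*(d)$ the only minimizer is the bipyramid. For $s>s_*(d)$ the only minimizer is the best pyramid. For $s=s_*(d)$ these two configurations are the minimizers.

For each $d$ with $4\leq d<d_0$, the best pyramid is the only minimizer when $s$ is large enough.
\end{thm}

\begin{cor}
For $d$ large enough, the bipyramid is the only configuration of $d+2$ points on the unit sphere of $\R^d$ which minimizes the Newtonian energy $\sum_{i<j}\|\q_i-\q_j\|^{2-d}$.
\end{cor}

The lower limit $s=2$ in Theorem \ref{mthm} is exact. Uniqueness fails there, and we can describe the minimizers in every dimension.

\begin{thm}\label{two}
Let $s=2$ and $d\geq2$. The minimizers are the unions of two centered regular simplices lying in orthogonal subspaces, with $k$ and $d+2-k$ vertices, for any $k$ such that $2\leq k\leq d$.
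\end{thm}

It is expected in \cite{DM} that the two nearly equal simplices remain optimal up to some transition exponent. We see that for large $d$ this exponent cannot exceed 2. Our theorems leave open only a bounded part of the region $d\geq4$, $s\geq2$. We do not compute $d_0$, and we do not discuss the exponents $s<2$.

The method comes from celestial mechanics. Albouy and Sun \cite{AS} write the shifted Brehm-Wintner-Conley matrix of a planar central configuration of 5 bodies as $\nu_1\Phi\otimes\Phi+\nu_2\Psi\otimes\Psi$, where $\Phi$ and $\Psi$ are orthonormal dependencies. They determine the sign of $\nu_1\nu_2$, and this single sign gives many inequalities on the mutual distances. Our matrix $S$ has the same form, but the sign is the opposite one. It allows us to put the points in a linear order. For large exponents we then show that the points which are not at the ends of this order all play the same role. The argument of \cite{DM} rests on a matrix of rank one, obtained from an identity which is special to the logarithm.

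\section{The matrix of a minimizer in terms of dependencies}

We denote by $U_i=\sum_{j\neq i}\rho_{ij}^{-a}$ the potential at $\q_i$. Any dependency $z$ satisfies, for all $i$,
\begin{equation}\label{dep}
z_i=-\sum_{l\neq i}t_{il}z_l,\quad\hbox{or equivalently}\quad \sum_l\rho_{il}z_l=\sum_l z_l.
\end{equation}
If we move the points of a minimizer to nearby unit vectors $\q_i+\mathrm v_i$, then according to (\ref{eq}) the energy increases by
\begin{equation}\label{var}
\frac a2\sum_{i,j}S_{ij}\,\mathrm v_i\cdot\mathrm v_j+\frac{a(a+1)}2\sum_{i<j}\rho_{ij}^{-a-2}(\mathrm v_i\cdot\q_j+\q_i\cdot\mathrm v_j)^2+O(\|\mathrm v\|^3).
\end{equation}

\begin{lem}\label{fact}
A minimizer spans $\R^d$. Its dependencies have a base $(x,y)$ such that $\sum x_i=\sum y_i=1$ and
\begin{equation}\label{xy}
S_{ij}=E(x_iy_j+x_jy_i),\qquad U_i=E(x_i+y_i).
\end{equation}
At most one $x_i$ and at most one $y_i$ are nonpositive.
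\end{lem}

\begin{proof}
By (\ref{eq}), $\sum_{i,j}S_{ij}t_{ij}=0$. Hence $\sum_{i,j}S_{ij}=2E>0$, and $S$ has a positive eigenvalue. Let $(t^*_{ij})$ be the Gram matrix of the centered regular simplex with $n$ vertices. This simplex does not fit in $\R^d$. By (\ref{simp}) and by convexity,
$$E>T_n\geq E+\frac a2\sum_{i,j}S_{ij}(t^*_{ij}-t_{ij}).$$
So $\sum S_{ij}t^*_{ij}<0$, and $S$ has a negative eigenvalue. Suppose that the points are all orthogonal to a unit vector $\mathrm e$. We move them with velocities $z_i\mathrm e$, where $zSz^t<0$. By (\ref{var}) the energy decreases, which is impossible.

The dependencies consequently form a plane. This plane has an orthonormal base $(\Phi,\Psi)$ such that
$$S=\nu_1\Phi\otimes\Phi+\nu_2\Psi\otimes\Psi,\qquad \nu_1\nu_2<0.$$
We factorize this difference of squares as $S=x\otimes y+y\otimes x$. By (\ref{dep}), $U_i=\sum_j\rho_{ij}S_{ij}=x_i\sum y_l+y_i\sum x_l$. Summing over $i$ gives $E=(\sum x_l)(\sum y_l)$. We divide $x$ and $y$ by their sums and get (\ref{xy}). In particular $x_i+y_i>0$. If $y_i\leq0$ and $y_j\leq0$ with $i\neq j$, then $S_{ij}\leq0$, which is false. The same holds for $x$.
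\end{proof}

{\bf Twins.} For two indices $i\neq j$ we write $\Delta x=x_i-x_j$ and $\Delta y=y_j-y_i$. Subtracting two equations (\ref{dep}) gives
\begin{equation}\label{pair}
\sum_{l\neq i,j}(\rho_{jl}-\rho_{il})z_l=\rho_{ij}(z_j-z_i).
\end{equation}
This identity plays the role of the Krediet-Laura-Andoyer equation in \cite{AS}. We say that $i$ and $j$ are {\it twins} if $\rho_{il}=\rho_{jl}$ for all $l\neq i,j$. By (\ref{xy}) and (\ref{pair}), this means $\Delta x=\Delta y=0$.

A class of twins is a regular simplex. Its edges are orthogonal to its centroid and to all the points outside the class. If there are $k$ classes, their edges span a space of dimension $n-k$, which is orthogonal to the $k$ centroids. So $k\geq2$. If $k=2$, both centroids are at the origin. If $k=3$, the centroids span a line.

\begin{lem}\label{order}
Consider two indices $i\neq j$ of a minimizer.
\begin{enumerate}
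\item If they are not twins, then $\Delta x\,\Delta y>0$.
\item Let $D_l=(a+1)\min(\rho_{il},\rho_{jl})^{-a-2}$ for $l\neq i,j$. Any $z\in\R^n$ with $z_i=z_j=0$ satisfies
\begin{equation}\label{psd}
zSz^t+\rho_{ij}\sum_{l\neq i,j}D_lz_l^2\geq0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $i$ and $j$ are not twins. We apply (\ref{pair}) to the dependency $b_l=S_{il}-S_{jl}=E(y_l\Delta x-x_l\Delta y)$. By the mean value theorem,
$$0<\sum_{l\neq i,j}\frac{b_l^2}{D_l}\leq\sum_{l\neq i,j}(\rho_{jl}-\rho_{il})b_l=2E\rho_{ij}\Delta x\,\Delta y.$$
This proves the first statement. As $zSz^t=2E(z\cdot x)(z\cdot y)$, we have
$$-2E\Delta x\,\Delta y\;zSz^t\leq(z\cdot b)^2\leq 2E\rho_{ij}\Delta x\,\Delta y\sum_{l\neq i,j}D_lz_l^2,$$
where the second inequality is that of Cauchy-Schwarz. This is (\ref{psd}).

Suppose that $i$ and $j$ are twins. The unit vector $\mathrm e$ along $\q_i-\q_j$ is orthogonal to the other points, and $(\mathrm e\cdot\q_i)^2=(\mathrm e\cdot\q_j)^2=\rho_{ij}/2$. We move the points with velocities $z_l\mathrm e$. The quadratic part of (\ref{var}) is $a/2$ times the left side of (\ref{psd}).
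\end{proof}

\section{The exponent 2}

Orthonormal bases of dependencies were used by Bukh and Cox \cite{BC} to bound the angles between lines, and by Glazyrin and Park \cite{GP} to bound frame energies. Here such a base gives an exact sum of squares.

\begin{lem}\label{sos}
Any $n=d+2$ distinct unit vectors of $\R^d$, with sum $\m$, satisfy
$$\sum_{i\neq j}\frac1{\rho_{ij}}\geq n(n-2)+2+\|\m\|^2.$$
Equality holds for two centered regular simplices in orthogonal subspaces.
\end{lem}

\begin{proof}
We have $1/\rho=1+t+t^2/\rho$ and $\sum_{i\neq j}t_{ij}=\|\m\|^2-n$. So we should prove $\sum_{i\neq j}t_{ij}^2/\rho_{ij}\geq2$. Take two orthonormal dependencies $\Phi$, $\Psi$ and set $\Pi=\Phi\otimes\Phi+\Psi\otimes\Psi$. Then $\sum_{i\neq j}\Pi_{ij}t_{ij}=-2$ and $\sum_{i,j}\Pi_{ij}^2=2$. Expanding the squares, we find
\begin{equation}\label{sq}
\sum_{i\neq j}\frac{t_{ij}^2}{\rho_{ij}}=2+\sum_{i\neq j}\frac{(t_{ij}+\Pi_{ij}\rho_{ij})^2}{\rho_{ij}}+\sum_{i,j}\Pi_{ij}^2t_{ij}.
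\end{equation}
The last sum is $\|\sum\Phi_i^2\q_i\|^2+2\|\sum\Phi_i\Psi_i\q_i\|^2+\|\sum\Psi_i^2\q_i\|^2$, which proves the inequality. A centered regular simplex with $k\geq2$ vertices contributes exactly 1 to the left side of (\ref{sq}), whatever $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{sos} the listed configurations are minimizers. Any minimizer then has $\m=0$, and both sums on the right of (\ref{sq}) vanish. Its plane of dependencies thus contains $(1,\dots,1)$ and is closed under the entrywise product. Such a plane is spanned by the indicators of two complementary sets. Each set has at least two elements, since its indicator is a dependency. Now $\Pi_{ij}=1/k$ inside a set of $k$ elements, and $\Pi_{ij}=0$ between the sets. The equations $t_{ij}+\Pi_{ij}\rho_{ij}=0$ give respectively $t_{ij}=-1/(k-1)$ and $t_{ij}=0$.
\end{proof}

\section{Moderate exponents}

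{\bf Notation.} From now on $a>1$, $d\geq4$ and $\xi=a/d$. We consider sequences of minimizers, along which $d$ and $a$ vary. The symbols $O$ and $o$ refer to the sequence and are uniform in the indices of the points. We denote by $\kappa$ various positive constants. To prove that a property holds eventually, we may freely pass to subsequences.

\begin{prop}\label{mod}
In a sequence of minimizers with $d\to\infty$ and $\xi=o(\log d)$, the configurations are eventually bipyramids.
\end{prop}

We first prove that they approach the bipyramid. We shift the inner products so that they would vanish for a regular simplex with $n$ vertices:
$$\tau_{ij}=1-\frac{n-1}n\rho_{ij}=\frac{n-1}n\,t_{ij}+\frac1n.$$
The matrix $(\tau_{ij})$ is positive semidefinite and has a unit diagonal. It is singular, since its rank is at most $d+1$. With $\m=\sum\q_i$ we have
\begin{equation}\label{row}
\sum_{j\neq i}\tau_{ij}=\frac{n-1}n\,\q_i\cdot\m,\qquad \mu:=\sum_{i\neq j}\tau_{ij}=\frac{n-1}n\|\m\|^2.
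\end{equation}

\begin{lem}\label{near}
Under the hypotheses of Proposition \ref{mod}, after renumbering, $\m\to0$, $\q_1+\q_2\to0$, and the sum of the $\tau_{ij}^2$ over the pairs other than $\{1,2\}$ tends to zero.
\end{lem}

\begin{proof}
We set
$$H(\tau)=\frac{(1-\tau)^{-a}-1-a\tau}a,\qquad K(\tau)=\frac{\tau^2}{1-\tau}.$$
For a function $f$ we write $[f]=\sum_{i\neq j}f(\tau_{ij})$, and $[f]_B$ for the same sum at the bipyramid. There $\tau_{ij}$ takes the values $-1+2/n$, $1/n$ and $-2/(n(d-1))$, respectively $2$, $4d$ and $d(d-1)$ times. The inequality $E\leq E_B$ and Lemma \ref{sos} give respectively
\begin{equation}\label{HK}
\mu+[H]\leq[H]_B,\qquad [K]\geq[K]_B=1+O(1/d).
\end{equation}
Taylor's formula for $(1-\tau)^{1-a}$ shows that $H=gK$, where
$$g(\tau)=1+(a-1)\int_0^1(1-\theta)(1-\theta\tau)^{-a-1}\,d\theta.$$
This function is increasing and convex, with
$$g'(\tau)=(a^2-1)\int_0^1\theta(1-\theta)(1-\theta\tau)^{-a-2}\,d\theta.$$
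We have $g'(-1/2)\leq2(a-1)$. Keeping only $\theta\leq1/(2a)$ in the integral, we also have $g'(-1)\geq\kappa(a-1)/a$. So
\begin{equation}\label{R}
R:=H-g(-1)K\geq\kappa\,\frac{a-1}a\,(1+\tau)K\geq0.
\end{equation}
We claim that
\begin{equation}\label{claim}
\mu\to0,\qquad [K]\to1,\qquad [(1+\tau)K]\to0.
\end{equation}
This is enough. Indeed, the $\tau_{ij}\geq-1/2$ then contribute $o(1)$ to $[K]$. The other $\tau_{ij}$ tend to $-1$, and as $K(-1)=1/2$ they correspond to exactly one unordered pair.

{\it First case: $\xi\to0$.} The pair of poles contributes $O((a-1)/d)$ to $[R]_B$, by the bound on $g'(-1/2)$. So do the other pairs, since for them $g-1=O(a-1)$ and the sum of the values of $K$ is $O(1/d)$. By (\ref{HK}),
$$\mu+[R]+g(-1)\bigl([K]-[K]_B\bigr)\leq[R]_B=O\Bigl(\frac{a-1}d\Bigr).$$
The three terms on the left are nonnegative, and $g(-1)\geq1$. With (\ref{R}) we get $[(1+\tau)K]=O(\xi)$, and (\ref{claim}) follows.

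{\it Second case: $\xi\geq\kappa$.} Here $(1-1/n)^{-a-1}=d^{o(1)}$, and
\begin{equation}\label{HB}
[H]_B=2+4dH(1/n)+o(1)=d^{o(1)}.
\end{equation}
We write $(\tau_{ij})=\Id+A^+-A^-$, where $A^\pm$ contain the positive and the negative parts of the off-diagonal entries. For $\tau\geq0$ we have $H(\tau)\geq a\tau^2/2$. So the Frobenius norm $\delta$ of $A^+$ is at most $d^{-1/2+o(1)}$, and the row sums $p_i$ of $A^+$ are at most $d^{o(1)}$.

The smallest eigenvalue of $(\tau_{ij})$ is zero. Hence the largest eigenvalue $\nu$ of $A^-$ satisfies $|\nu-1|\leq\delta$. It has a unit eigenvector $\psi$ with nonnegative entries. We have $\sum_{i,j}\tau_{ij}\psi_i\psi_j\leq2\delta$, so $\|\sum\psi_i\q_i\|^2=O(\delta)$. As $\mu\leq d^{o(1)}$ and $\sum\psi_i\geq1$, (\ref{row}) gives
$$\sum\psi_ip_i=\nu\sum\psi_i+\frac{n-1}n\,\m\cdot\sum\psi_i\q_i\geq\bigl(1-d^{-1/4+o(1)}\bigr)\sum\psi_i.$$
The entries of $A^-$ are at most 1, so $(1+\nu)\psi_i\leq\sum_j\psi_j$ for all $i$. In words, no index carries much more than half of the weight. The two largest row sums, say $p_1$ and $p_2$, therefore satisfy $p_1+p_2\geq2-d^{-1/4+o(1)}$.

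The $2d$ entries $A^+_{1l}$, $A^+_{2l}$, $l\geq3$, thus have a mean at least $(1-d^{-1/5})/n$. By convexity the positive $\tau_{ij}$ contribute to $[H]$ at least
$$4dH\Bigl(\frac{1-d^{-1/5}}n\Bigr)\geq4dH(1/n)-4d^{-1/5}H'(1/n)=4dH(1/n)-o(1).$$
By (\ref{HK}) and (\ref{HB}),
$$\mu+\sum_{\tau_{ij}<0}\bigl(g(-1)K(\tau_{ij})+R(\tau_{ij})\bigr)\leq2+o(1).$$
Now $g(-1)=2H(-1)\to2$, $[K]\geq1-o(1)$, and the positive $\tau_{ij}$ contribute $O(\delta^2)$ to $[K]$. With (\ref{R}) we get (\ref{claim}) again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mod}]
The index $l$ now runs from 3 to $n$. We set $\mathrm u=\q_1+\q_2$, $\mathrm w=\sum\q_l$ and $f_l=\mathrm u\cdot\q_l/2$. By Lemma \ref{near}, $\mathrm u\to0$ and $\mathrm w\to0$. We have $\rho_{12}=2-\|\mathrm u\|^2/2$ and $\rho_{1l}+\rho_{2l}=2(1-f_l)$. Convexity and (\ref{simp}) give
\begin{equation}\label{loc}
E-E_B\geq\frac a2\Bigl(2^{-a-1}\|\mathrm u\|^2+\omega\|\mathrm w\|^2\Bigr)+2\sum_l\bigl((1-f_l)^{-a}-1\bigr),
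\end{equation}
where $\omega=(1-1/d)^{a+1}$. Equality requires that the $\q_l$ form a centered regular simplex and that $\rho_{1l}=\rho_{2l}$. So it is enough to prove that the right side is positive unless $\mathrm u=\mathrm w=0$.

Let $\q_l'$ be the projection of $\q_l$ on the hyperplane orthogonal to $\q_1-\q_2$. This hyperplane contains $\mathrm u$. By Lemma \ref{near}, the Gram matrix of the $d$ vectors $\q'_l$ is $\Id-J/d+o(1)$ in operator norm, where $J$ is the matrix of ones. It has $d-1$ eigenvalues $1+o(1)$, and the hyperplane has dimension $d-1$. Consequently $\sum f_l^2=(1+o(1))\|\mathrm u\|^2/4$.

If $a$ is bounded, then $\omega\to1$, and by Taylor's formula the right side of (\ref{loc}) is
$$\frac a2\Bigl(\bigl(2^{-a-1}+\frac{a+1}2+o(1)\bigr)\|\mathrm u\|^2+2\,\mathrm u\cdot\mathrm w+\omega\|\mathrm w\|^2\Bigr).$$
This is positive definite, since $2^{-a-1}+(a+1)/2\geq5/4$.

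If $a\to\infty$, then $a\omega\to\infty$, because $\xi=o(\log d)$. There is a nontrivial relation $\sum z_l\q'_l=0$. By the form of the Gram matrix, $\sum z_l\neq0$, and we normalize by $\sum z_l=d$. The projection of $\mathrm w$ is $\sum(1-z_l)\q_l'$, so $\sum(1-z_l)^2\leq2\|\mathrm w\|^2\to0$. In particular $z_l>0$. We have
$$(1-f_l)^{-a}\geq e^{af_l}\geq z_l(1+af_l-\log z_l)\geq az_lf_l+1-(1-z_l)^2.$$
As $\sum z_lf_l=0$, the last term of (\ref{loc}) is at least $-4\|\mathrm w\|^2$. It is dominated by the term $a\omega\|\mathrm w\|^2/2$.
\end{proof}

\section{Some inequalities for large exponents}

\begin{prop}\label{large}
In a sequence of minimizers with $a\to\infty$ and $\xi\geq\kappa\log d$, each configuration is eventually a bipyramid or a pyramid.
\end{prop}

We assume these hypotheses throughout this section. We may suppose that $d$ is constant or tends to infinity. In both cases $\xi\to\infty$ and
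$$\lambda:=\frac{\log a}a=O(1/d).$$

{\bf Comparison configurations.} If $d$ is constant, the pyramid with $h^2=a^{-3/2}$ and $\eta^2=1/(2c)$ gives
\begin{equation}\label{four}
E\leq4+o(1).
\end{equation}
If $d\to\infty$, we take $h^2=(\log d)/(2a)$ and $\eta^2=\theta/a$, with $0<\theta\leq1$. We find
\begin{equation}\label{comp}
E_P(h,\eta)\leq(1+2\theta)T_c+\Bigl(4e^{-\sqrt{\theta(\log d)/2}}+o(1)\Bigr)d.
\end{equation}
In particular $E\leq3T_c+o(d)$. The definition of $T_k$ also gives
\begin{equation}\label{TT}
T_c\leq T_d\leq\frac{d^2}2e^{-\xi},\qquad\log\frac{T_d}{T_c}=O(\xi/d),\quad\hbox{hence}\quad E_B=T_c+(2+o(1))d.
\end{equation}

{\bf The order.} According to Lemma \ref{order} we can number the points so that
$$x_1\geq x_2\geq\dots\geq x_n,\qquad y_1\leq y_2\leq\dots\leq y_n.$$
Exchanging $x$ and $y$ and reversing the numbering is a symmetry of all our statements. Only $y_1$ and $x_n$ may be nonpositive. To take care of this possibility we set $\ep=\max(0,-y_1/x_1)$, $\ep'=\max(0,-x_n/y_n)$ and
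$$\bar x=x+\ep'y,\qquad\bar y=y+\ep x,\qquad X=x-\ep'y,\qquad Y=y-\ep x.$$
As $x_i+y_i>0$, we have $\ep,\ep'<1$, the dependencies $\bar x$ and $\bar y$ are nonnegative, and
\begin{equation}\label{max}
S_{ij}\leq2Ex_1y_n\quad\hbox{for all }i,j.
\end{equation}
If $y_1\leq0$, then $S_{1l}=Ex_1Y_l$. Otherwise $Y=y$. In both cases $Y_l$ is nondecreasing in $l$, and positive for $l>1$. Similarly $X_l$ is nonincreasing, and positive for $l<n$.

\begin{lem}\label{apriori}
Let $M=\min(d,E)$. We have $t_{ij}\leq O(\lambda)$ for $i\neq j$, and $x_n,y_1\geq-O(\lambda)$. Moreover $Ex_l$ and $Ey_l$ are $O(M)$, while $\ep$ and $\ep'$ are $O(M/a)$ and tend to zero.
\end{lem}

\begin{proof}
The first bound comes from $e^{at_{ij}}\leq E\leq E_B=O(d^2)$. If $y_1<0$, then (\ref{dep}) gives $-y_1\leq O(\lambda)(1-y_1)$, which is the second bound. Removing a point and using (\ref{simp}), we get $U_i\leq E_B-T_{d+1}\leq2d+1$. So $Ey_n=U_n-Ex_n\leq U_n+O(E/d)=O(M)$. The same holds for $Ex_1$, and consequently for all the coordinates. Finally $t_{1l}\leq S_{1l}/a$. If $y_1<0$, (\ref{dep}) and (\ref{max}) give
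$$\ep x_1=\sum_{l>1}t_{1l}y_l\leq\frac{4Ex_1y_n}a.\qedhere$$
\end{proof}

In particular we may assume $1/2\leq\rho_{ij}\leq2$ for $i\neq j$. We call $3,\dots,n-2$ the {\it middle} indices. We call an index $i$ {\it light} if $x_i$ and $y_i$ are $O(\lambda)$.

\begin{lem}\label{light}
The middle indices are light.
\end{lem}

\begin{proof}
We apply (\ref{psd}) to the pair $(2,3)$ and to the vectors $z$ supported on $\{1,n\}$. We get a positive semidefinite $2\times2$ matrix, so
$$S_{1n}^2\leq\bigl(S_{11}+4(a+1)\max(S_{12},S_{13})\bigr)\bigl(S_{nn}+4(a+1)\max(S_{2n},S_{3n})\bigr).$$
Whatever the sign of $y_1$, the entries $S_{11}$, $S_{12}$, $S_{13}$ are at most $2Ex_1Y_3$. We bound the second factor by (\ref{max}). Since $x_n\leq1/n\leq y_n$ and $y_1\leq1/n\leq x_1$, we have $S_{1n}\geq(1-\ep-\ep')Ex_1y_n$. It follows that $Y_3\geq\kappa y_n/a^2\geq a^{-4}$. Similarly $X_{n-2}\geq a^{-4}$.

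Among $d+2$ vectors of $\R^d$, two have a nonnegative inner product \cite{Ran}. So $E\geq1$. Let $i$ be a middle index. Then $x_i,y_i\geq a^{-4}$. For $1<l<n$ both coordinates of $l$ are positive, and one of them is at least $a^{-4}$. Moreover $S_{i1}\geq Ex_1Y_i$ and $S_{in}\geq Ey_nX_i$. So $S_{il}\geq a^{-8}$ for all $l\neq i$, which gives $t_{il}\geq-O(\lambda)$. By (\ref{dep}), $0<y_i\leq\bar y_i=-\sum_{l\neq i}t_{il}\bar y_l=O(\lambda)$. The same holds for $x_i$.
\end{proof}

\begin{lem}\label{big}
If $i$ is light, then $aX_i\to\infty$, $aY_i\to\infty$, $X_i\sim x_i$ and $Y_i\sim y_i$.
\end{lem}

\begin{proof}
By Lemma \ref{apriori}, $a\ep x_i=O(M\lambda)=O(1)$. By symmetry it is then enough to prove $a\bar y_i\to\infty$. As $(a+1)t_{il}\leq\log S_{il}$, (\ref{dep}) gives
\begin{equation}\label{ent}
(a+1)\bar y_i\geq\sum_{l\neq i}\bar y_l\log(1/S_{il}).
\end{equation}
The total weight $\sum_{l\neq i}\bar y_l$ tends to 1, and $S_{il}=O(M\lambda)=O(1)$ for all $l$. If $M\lambda\to0$ the proof is finished.

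Otherwise we may assume $M\lambda\geq\kappa$. Then $d\to\infty$ and $E\geq\kappa d$, so $E=O(T_c)$ by (\ref{comp}). The energy of the $c$ middle points is at least $T_c$. By (\ref{xy}) it is at most $2E(\sum x_l)(\sum y_l)$, where the sums are over the middle indices. Both sums are at most 2, so both are at least $\kappa$. But for a middle index $l$ we have $S_{il}=O(E\lambda^2)=O(E/d^2)$, which tends to zero by (\ref{TT}). The right side of (\ref{ent}) again tends to infinity.
\end{proof}

\begin{lem}\label{twins}
Eventually, two light indices $i$, $j$ with $1<i<j<n$ are twins. So are $1$ and $2$, and so are $n-1$ and $n$.
\end{lem}

\begin{proof}
Let $i<j<n$ and $l\neq i,j$. We have
$$X_iS_{jl}-X_jS_{il}=E(x_iy_j-x_jy_i)\bar x_l\geq0.$$
Hence $\rho_{jl}/\rho_{il}\leq(X_i/X_j)^{1/(a+1)}$, and
$$\rho_{jl}-\rho_{il}\leq\frac2a\log\frac{X_i}{X_j}\leq\frac{2(\Delta x+\Delta y)}{aX_j}.$$
Let $z$ be a dependency whose entries $z_l$, $l\neq i,j$, are nonnegative with sum at most 2. Identity (\ref{pair}) gives
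\begin{equation}\label{lip}
z_j-z_i\leq\frac{8(\Delta x+\Delta y)}{aX_j}.
\end{equation}
Suppose that $1<i<j<n$ are light. With $z=\bar y$, Lemma \ref{big} gives $\Delta y-\ep\Delta x\leq o(1)(\Delta x+\Delta y)$. By symmetry, $\Delta x-\ep'\Delta y\leq o(1)(\Delta x+\Delta y)$. Adding these inequalities, we get $\Delta x=\Delta y=0$.

Now take $(i,j)=(1,2)$ and suppose that $\Delta x,\Delta y>0$. We may use $z=y$ in (\ref{lip}). As $X_2\geq X_3\sim x_3$ and $ax_3\to\infty$, we get $\Delta y\leq9\Delta x/(ax_3)=o(\Delta x)$. For $l\geq3$,
$$S_{1l}-S_{2l}=E(y_l\Delta x-x_l\Delta y)\geq E(y_3-9/a)\Delta x>0.$$
So $\rho_{2l}>\rho_{1l}$ for all $l\geq3$. Then (\ref{pair}) with $z=\bar x$ gives $\bar x_2\geq\bar x_1$, that is, $\ep'\Delta y\geq\Delta x$. This is a contradiction. The pair $(n-1,n)$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
The sets $\{1,2\}$, $\{3,\dots,n-2\}$ and $\{n-1,n\}$ consist of twins. If there are only two classes, they have 2 and $d$ elements and the configuration is the bipyramid. So we assume that there are three classes. Their centroids span a line, on which we denote their coordinates by $h$, $-\eta$ and $h'$. We should prove that $h=h'$, and that $h$ and $\eta$ have the same sign.

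The $x_i$ and $y_i$ are now all positive, since each index has a twin. As $x$ and $y$ are dependencies,
$$2h(x_1,y_1)+2h'(x_n,y_n)=c\eta(x_3,y_3).$$
The direction of $(x_3,y_3)$ is strictly between the two others. We may thus orient the line so that $h,h',\eta>0$. Index 2 is not a twin of 3, so it is not light along any subsequence. Hence $x_1/x_3\to\infty$, and $S_{13}\geq Ex_1y_3\geq S_{34}$. This gives $1+h\eta\leq\rho_{34}\leq c/(c-1)$. Therefore
\begin{equation}\label{small}
\frac h{c\eta}\leq\frac{x_3}{2x_1}\to0,\qquad h^2=\frac h{c\eta}\,ch\eta\to0.
\end{equation}
The same holds for $h'$.

The numbers $h$, $h'$, $\eta$ may be varied freely. They minimize
\begin{align*}
E={}&(2-2h^2)^{-a}+(2-2h'^2)^{-a}+4(1-hh')^{-a}\\
&+2c(1+h\eta)^{-a}+2c(1+h'\eta)^{-a}+T_c(1-\eta^2)^{-a}.
\end{align*}
Each term is a multiple of $(1-t)^{-a}$, where $\pm t$ is a monomial. With respect to $\log|t|$, its second derivative is its first derivative multiplied by $1+(a+1)t/(1-t)$. Let $\sigma_1,\dots,\sigma_6$ be the absolute values of the six first derivatives. The minimum satisfies
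\begin{equation}\label{crit}
\sigma_4=\sigma_3+2\sigma_1,\qquad\sigma_5=\sigma_3+2\sigma_2,\qquad\sigma_6=\sigma_3+\sigma_1+\sigma_2.
\end{equation}
We have $\sigma_1/\sigma_4=hS_{12}/(c\eta S_{13})$. Here $S_{13}\geq a^{-8}$, and $S_{12}\leq(3/2)^{-a}$ by (\ref{small}). So $\sigma_1$, and likewise $\sigma_2$, is $O(a^{-3}\sigma_3)$. We set
$$w=\frac{(a+1)h\eta}{1+h\eta},\quad w'=\frac{(a+1)h'\eta}{1+h'\eta},\quad\alpha=\frac{(a+1)hh'}{1-hh'},\quad\zeta=\frac{(a+1)\eta^2}{1-\eta^2}.$$
Then
$$\sigma_4=\frac{2ca}{a+1}\,\phi(w),\quad\sigma_5=\frac{2ca}{a+1}\,\phi(w'),\quad\hbox{where}\quad\phi(w)=w\Bigl(1-\frac w{a+1}\Bigr)^a.$$
The function $\phi$ increases on $[0,1]$ and decreases on $[1,a+1]$.

Suppose for example that $h<h'$. Then $w<w'$ and $\sigma_1<\sigma_2$. By (\ref{crit}), $\phi(w)<\phi(w')$ and $\phi(w)\sim\phi(w')$. In particular $w<1$, so $E\geq4+2c/e$. This contradicts (\ref{four}) if $d$ is constant. So $d\to\infty$. The bound $t_{34}\leq O(\lambda)$ then gives $\eta\to0$, and consequently $\alpha\zeta\sim ww'$. We may assume that $w$ and $w'$ have limits $\bar w\leq1$ and $\bar w'\leq\infty$.

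{\it First case: $\bar w<1$.} We claim that $ww'\leq1-\kappa$. If $\bar w'=\infty$, this follows from $w/e\leq\phi(w)<\phi(w')\leq w'e^{-w'/2}$. Otherwise $\bar we^{-\bar w}=\bar w'e^{-\bar w'}$. Then either $\bar w'=\bar w$, or the logarithmic mean of $\bar w$ and $\bar w'$ is 1 and their geometric mean is less than 1. The claim is proved.

We vary $\log h$, $\log h'$ and $\log\eta$ linearly. Let $u$, $v$, $r$ be the velocities of $\log(h\eta)$, $\log(h'\eta)$, $\log\eta^2$. They are arbitrary. The second derivative of $E$, divided by $\sigma_3$, is
$$(w-1)u^2+(w'-1)v^2+(1+\zeta)r^2+(1+\alpha)(u+v-r)^2+O(a^{-2})(u^2+v^2+r^2).$$
We choose $r=(u+v)(1+\alpha)/(2+\alpha+\zeta)$. As $\alpha\zeta<1$, the third and fourth terms add up to at most $(u+v)^2$. The expression is then at most
$$wu^2+2uv+w'v^2+O(a^{-2})(u^2+v^2).$$
The form $wu^2+2uv+w'v^2$ has a determinant at most $-\kappa$ and a largest eigenvalue at most $a+2$. Its other eigenvalue is at most $-\kappa/(a+2)$. So we are not at a minimum.

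{\it Second case: $\bar w=1$.} Then $\bar w'=1$ and $\sigma_3\sim\sigma_6\sim2d/e$. As $\sigma_3=4ahh'(1-hh')^{-a-1}$ tends to infinity, $\alpha\to\infty$ and $\zeta\to0$. Hence $\sigma_6\sim a\eta^2T_c$, and the last term of $E$ is at least $T_c+(2/e+o(1))d$. The fourth and fifth terms are both equivalent to $2d/e$. So $E\geq T_c+(6/e+o(1))d$. Since $6/e>2$, (\ref{TT}) gives $E>E_B$, a contradiction.
\end{proof}

\section{Proof of the phase transition}

\begin{proof}[Proof of Theorem \ref{mthm}]
If $d$ is fixed and $a$ is large, (\ref{four}) excludes the bipyramid, and Proposition \ref{large} gives the last statement.

Any sequence with $d\to\infty$ has a subsequence to which Proposition \ref{mod} or Proposition \ref{large} applies. So, for $d$ large and for all $a>1$, a minimizer is the bipyramid or the best pyramid. It remains to compare their energies. Let ${\cal A}$ be the set of the $a>1$ such that $\min E_P\leq E_B$, and let $L=\log d-\log\log d$. The estimates below hold for $d$ large.

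If $\xi\geq L+3$, then $T_c\leq(d\log d)/40$ by (\ref{TT}). We take $\theta=8/\log d$ in (\ref{comp}) and get
$$\min E_P\leq T_c+\bigl(2/5+4e^{-2}+o(1)\bigr)d<E_B.$$
So these exponents belong to ${\cal A}$.

Conversely, let $a\in{\cal A}$ with $\xi\leq\log d$, and let $(h,\eta)$ be the best pyramid. It is a minimizer. It is not the bipyramid, since it has four coplanar points. By Proposition \ref{mod}, $\xi\geq\kappa\log d$, so (\ref{TT}) applies. Each of the quantities $4e^{ah^2}$, $4ce^{-ah\eta}$ and $a\eta^2T_c$ is at most $E_P-T_c\leq(2+o(1))d$. We deduce successively
\begin{equation}\label{eta}
ah^2\leq\log d,\qquad ah\eta\geq\frac23,\qquad a\eta^2\geq\frac4{9\log d},\qquad T_c\leq5d\log d.
\end{equation}
Here $T_c\sim d^2e^{-\xi}/2$, so $\xi\geq L-3$. By continuity ${\cal A}$ has a least element $a_*$. It satisfies $|a_*/d-L|\leq3$, and $\min E_P=E_B$ at $a_*$.

We finally prove that $\min E_P<E_B$ for all $a>a_*$. We start from the best pyramid at $a_*$. As $a$ increases, we vary $h$ and $\eta$ so that $\beta=(1-h^2)^{-a}$ and $\gamma=(1-\eta^2)^{-a}$ remain constant. Then
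$$E_P-E_B=2^{-a}(2\beta-1)+(4\beta-2d)+4c(1+h\eta)^{-a}+T_d\Bigl(\gamma\,\frac{T_c}{T_d}-1\Bigr).$$
The first term decreases strictly and the second is constant. The quantities $ah^2=a(1-\beta^{-1/a})$ and $a\eta^2=a(1-\gamma^{-1/a})$ increase, so $ah\eta$ increases. As $(1+z/a)^a$ increases with $z>0$ and with $a$, the third term decreases. In the last term, $T_d$ and $T_c/T_d$ decrease. The parenthesis is positive at $a_*$, since there $\gamma\geq1+4/(9\log d)$ by (\ref{eta}), while $\log(T_d/T_c)=O((\log d)/d)$. So this term never exceeds its value at $a_*$. The sum vanishes at $a_*$, and is consequently negative for $a>a_*$. The theorem holds with $s_*(d)=2a_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Albouy, J.~Sun, On the eigenvalues of a central configuration, arXiv:2512.00661 (2025).

\bibitem{Bal} B.~Ballinger, G.~Blekherman, H.~Cohn, N.~Giansiracusa, E.~Kelly, A.~Sch\"urmann, Experimental study of energy-minimizing point configurations on spheres, {\it Experiment.\ Math.} 18 (2009).

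\bibitem{BHS} A.V.~Bondarenko, D.P.~Hardin, E.B.~Saff, Mesh ratios for best-packing and limits of minimal energy configurations, {\it Acta Math.\ Hungar.} 142 (2014).

\bibitem{BC} B.~Bukh, C.~Cox, Nearly orthogonal vectors and small antipodal spherical codes, {\it Israel J.\ Math.} 238 (2020).

\bibitem{DLT} P.D.~Dragnev, D.A.~Legg, D.W.~Townsend, Discrete logarithmic energy on the sphere, {\it Pacific J.\ Math.} 207 (2002).

\bibitem{DM} P.D.~Dragnev, O.R.~Musin, Log-optimal $(d+2)$-configurations in $d$-dimensions, {\it Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B} 10 (2023), arXiv:1909.09909.

\bibitem{GP} A.~Glazyrin, J.~Park, Repeated minimizers of $p$-frame energies, {\it SIAM J.\ Discrete Math.} 34 (2020), arXiv:1901.06096.

\bibitem{Kup} W.~Kuperberg, Optimal arrangements in packing congruent balls in a spherical container, {\it Discrete Comput.\ Geom.} 37 (2007).

\bibitem{MKS} T.W.~Melnyk, O.~Knop, W.R.~Smith, Extremal arrangements of points and unit charges on a sphere: equilibrium configurations revisited, {\it Canad.\ J.\ Chem.} 55 (1977).

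\bibitem{Ran} R.A.~Rankin, The closest packing of spherical caps in $n$ dimensions, {\it Proc.\ Glasgow Math.\ Assoc.} 2 (1955).

\bibitem{Sch1} R.E.~Schwartz, The five-electron case of Thomson's problem, {\it Experiment.\ Math.} 22 (2013).

\bibitem{Sch2} R.E.~Schwartz, The phase transition in five point energy minimization, arXiv:1610.03303 (2016).

\end{thebibliography}

\end{document}
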